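# On Scoring Distribution Forecasts Under Unknown Measurement Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Distribution forecasts are compared by proper scoring rules, but the verifying observations are often mismeasured. A proper rule then rewards forecasts of the measurement rather than of the target. Existing corrections for real-valued targets need the error distribution or some error-free observations. We show that a second proxy removes this need. We construct a loss, based on two proxies, that is strictly proper for the entire distribution of the latent target when the error distributions are unknown and change over time. We then characterize all such losses for univariate targets, with no differentiability assumption: they are exponentially weighted mixtures of Bregman losses for tilted means. As a consequence, the only nontrivial location-scale equivariant functionals that can be elicited are the mean and the whole distribution. The new losses give standard tests of conditional predictive ability with power against root-$n$ local alternatives.

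**Keywords:** Elicitability, Forecasting, Measurement Error, Proper Scoring Rules

**JEL classification:** C12, C52, C53

## 1 Motivation

Forecasts of output growth, inflation and the weather are increasingly issued as probability distributions. They are compared by strictly proper scoring rules, under which the true distribution has the smallest expected loss (Gneiting and Raftery, 2007). This guarantee fails when the target is replaced by a noisy proxy. The best score then goes to the distribution of the proxy, so a correct forecast of the target loses to an overdispersed one.

For mean forecasts the problem is solved. Patton (2011) and Laurent, Rombouts and Violante (2013) show that Bregman losses preserve rankings under conditionally unbiased proxies. Hoga and Dimitriadis (2021), henceforth HD, show that no other functional has this property. They also obtain negative results for quantile losses and for the threshold-weighted continuous ranked probability score (CRPS), and they point to the lack of strong theory for distribution forecasts.

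The available remedies use knowledge of the errors. Saetra et al. (2004), Ferro (2017) and Bessac and Naveau (2021) require an error distribution. Farahi and Vashistha (2026) require a subsample of exact observations, and Li and Patton (2018) require errors that vanish asymptotically. For binary outcomes, Liu, Wang and Chen (2018) estimate error rates by pooling many events. Kleen (2024) compares the sensitivity of standard rules to measurement error. In time series, however, the error distribution may change every period along with the distribution of the target. We ask whether a distribution forecast can be scored properly in that case.

Our first contribution is a positive answer when two proxies are available, such as readings from two instruments or two separately compiled statistics. Theorem 1 gives an explicit strictly proper loss in any dimension. It uses one pair of observations per forecast and involves no estimation or deconvolution. One proxy is never enough.

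Our second and main contribution is the converse. Theorem 2 determines every proper loss for a univariate target in this model, and so plays the role that the representation of Savage (1971) plays for the mean. The Bregman class of HD is one member of a continuum of classes, indexed by a tilting parameter. Theorem 3 deduces which point forecasts can be elicited. Quantiles, expectiles and expected shortfall cannot be elicited on their own, although the distribution that determines them can. We also identify the ordering robust losses and use them for testing.

The closest statistical work concerns identification from repeated measurements (Kotlarski, 1967; Li and Vuong, 1998; Schennach, 2004). Kato, Sasaki and Ura (2018) write Kotlarski's identity as complex-valued moment restrictions. Such restrictions can reject a candidate distribution, but they are not a loss function. Theorem 1 combines the real-argument version of the identity with the known elicitability of tilted means (Heilmann, 1989) and, more generally, of ratios of expectations (Gneiting, 2011). The harder task is to prove that there is no other construction.

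Section 2 presents the results, Section 3 gives a closed-form example, and Section 4 concludes. Appendix A treats heavy-tailed errors, and Appendix B contains the proofs.

## 2 Main Results

### 2.1 Scoring with Two Proxies

Let $Y_t\in\mathbb R^k$ be the latent target and $U_t,V_t\in\mathbb R^k$ the proxies. All distributions are conditional on the information set $\mathcal F_{t-1}$. We suppress the conditioning and the time index until Section 2.4. We call $(Y,U,V)$ a *measurement system* if the following conditions hold.

- **M1:** $\mathrm E[U\mid Y,V]=Y$.
- **M2:** The error $\eta=V-Y$ is independent of $Y$.

These are standard conditions for repeated measurements; see Schennach (2004). The spread and shape of the error in $U$ may depend on $Y$, and $V$ may have an unknown bias. Both error distributions may vary freely with $t$ and $\mathcal F_{t-1}$. Two independent, additive, mean-zero errors are a special case. Correlation between the two errors is excluded.

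A loss $L(u,v,G)$ assigns a real number to a forecast distribution $G$ and is Borel measurable in $(u,v)$. Write $d(u,v,G_1,G_2)=L(u,v,G_1)-L(u,v,G_2)$.

**Definition 1.** Given a class of forecasts and a class of measurement systems, $L$ is *proxy-proper* if $\mathrm E[d(U,V,G,F)]\ge0$ for every forecast $G$ and every system, where $F$ is the distribution of $Y$. It is *strictly proxy-proper* if equality implies $G=F$.

A loss that uses only $U$ cannot be strictly proxy-proper. The proxy has distribution $F$ if $U=Y\sim F$. It also has distribution $F$ if $Y$ is constant at the mean of $F$ and all variation is error.

Define the moment generating function and the *tilted mean*, or Esscher mean, of $G$ by
$$M_G(s)=\int e^{\langle s,y\rangle}G(\mathrm dy),\qquad m_G(s)=\frac{\int y\,e^{\langle s,y\rangle}G(\mathrm dy)}{M_G(s)}=\nabla\log M_G(s).$$
Thus $m_G(0)$ is the mean. For an ensemble forecast, $m_G(s)$ is an exponentially weighted average of the members. We write $M_\eta$ for the moment generating function of $\eta$.

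**Theorem 1.** *Let $K\subset\mathbb R^k$ be a closed ball of positive radius. Let $\mathcal P_K$ contain the distributions whose moment generating function is finite on a neighborhood of $K$, and set*
$$L_K(u,v,G)=\int_K e^{\langle s,v\rangle}\Big(\|m_G(s)\|^2-2\langle m_G(s),u\rangle\Big)\,\mathrm ds. \tag{1}$$
*Consider any measurement system with $Y\sim F\in\mathcal P_K$ and $\int_K\mathrm E[(1+\|U\|)e^{\langle s,V\rangle}]\,\mathrm ds<\infty$. Then, for all $G\in\mathcal P_K$,*
$$\mathrm E[d(U,V,G,F)]=\int_K M_\eta(s)M_F(s)\,\|m_G(s)-m_F(s)\|^2\,\mathrm ds. \tag{2}$$
*This is positive unless $G=F$, so $L_K$ is strictly proxy-proper.*

The errors enter (2) only through the positive weight $M_\eta$, which cannot move the minimizer. The ball may be arbitrarily small. Exponential moments are needed, and Appendix A shows that this is unavoidable without further restrictions on the errors.

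### 2.2 Characterizing Proxy-Proper Loss Functions

From now on let $k=1$. Let $\mathcal P_f$ be the class of finitely supported distributions and $\mathcal P_c$ the class of compactly supported ones. Propriety on $\mathcal P_f$ refers to all measurement systems taking finitely many values. Propriety on $\mathcal P_c$ refers to all bounded systems. A necessary condition on these classes also constrains every loss that is proper on a larger class.

A *generator* $(\mu,\phi)$ consists of a finite measure $\mu$ on $\mathbb R$ and a jointly measurable function $\phi_s(c)$, convex in $c$, such that
$$\int e^{sb}|\phi_s(c)|\,\mu(\mathrm ds)<\infty\qquad\text{for all }b,c\in\mathbb R.$$
With $\phi_s'$ denoting the right derivative, put
$$L^{\mu,\phi}(u,v,G)=-\int e^{sv}\Big\{\phi_s\big(m_G(s)\big)+\phi_s'\big(m_G(s)\big)\big(u-m_G(s)\big)\Big\}\,\mu(\mathrm ds). \tag{3}$$

Call $G$ *kink-free* if $\phi_s$ is differentiable at $m_G(s)$ for $\mu$-almost every $s$. Shifting $G$ adds a constant to $m_G$, and each $\phi_s$ has countably many kinks. By Fubini's theorem, almost every shift of any $G$ is therefore kink-free.

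Call $L$ *continuous* if $(u,v)\mapsto L(u,v,G)$ and $\theta\mapsto L(u,v,(1-\theta)G_0+\theta G_1)$, $\theta\in[0,1]$, are always continuous.

**Theorem 2.**

*(a) Every $L^{\mu,\phi}$ is proxy-proper on $\mathcal P_c$. It is strictly so if each $\phi_s$ is strictly convex and the support of $\mu$ has an accumulation point.*

*(b) Let $L$ be proxy-proper on $\mathcal P_f$. Then there are a generator and a function $a$ such that*
$$L(u,v,G)=a(u,v)+L^{\mu,\phi}(u,v,G) \tag{4}$$
*for all $u,v$ and all kink-free $G\in\mathcal P_f$. Moreover, for every $F\in\mathcal P_f$ and $b\in\mathbb R$,*
$$\int\big[L(y,y+b,F)-a(y,y+b)\big]F(\mathrm dy)=\varrho_b(F):=-\int e^{sb}M_F(s)\,\phi_s\big(m_F(s)\big)\,\mu(\mathrm ds). \tag{5}$$

*(c) A continuous loss is proxy-proper on $\mathcal P_c$ if and only if it has the form (4) for all $u,v$ and all $G\in\mathcal P_c$.*

The choice $\mu=\delta_0$ gives the Bregman losses, which ignore the second proxy. Lebesgue measure on an interval with $\phi_s(c)=c^2$ gives (1). Part (b) assumes nothing about how the loss depends on the forecast, not even measurability. Kinks are excluded there because a subgradient is not unique at a kink, as for ordinary Bregman losses.

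**Remark 1.** The central step is Lemma 3. Propriety says that the minimal expected loss is concave in $F$ for each value $b$ of the error $\eta$. We show that concavity survives *signed* combinations over $b$, provided the weights $w_b$ satisfy $\sum_b w_be^{sb}\ge0$ for all $s$. The Bernstein–Widder theorem then forces the exponential weights in (3).

**Remark 2.** Let $\phi_s''$ be the second derivative of $\phi_s$, viewed as a measure, and define
$$H(\mathrm ds,\mathrm dc)=\phi_s''(\mathrm dc)\,\mu(\mathrm ds).$$
Loss differences under (3) are $H$-mixtures of differences of the elementary losses $\mathbf 1\{c\le m_G(s)\}(c-u)e^{sv}$. This parallels the mixture representations of Schervish (1989) and Ehm et al. (2016). In particular, for $c_0<c_1$,
$$L^{\mu,\phi}(u,v,\delta_{c_1})-L^{\mu,\phi}(u,v,\delta_{c_0})=\int_{\mathbb R\times(c_0,c_1]}(c-u)e^{sv}\,H(\mathrm ds,\mathrm dc). \tag{6}$$

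### 2.3 Elicitable Functionals

Let $T$ assign to each $F\in\mathcal P_f$ a nonempty subset of an arbitrary set $\mathsf A$. We allow sets in order to cover quantiles. Call $T$ *proxy-elicitable* if there is a loss $L(u,v,x)$ such that
$$T(F)=\operatorname*{arg\,min}_{x\in\mathsf A}\mathrm E[L(U,V,x)]$$
for every finitely valued measurement system with $Y\sim F$.

Write $F\approx G$ if $T(F)\cap T(G)\ne\emptyset$. Call $T$ *shift compatible* if this relation is preserved when both distributions are shifted by the same amount. Call it *scale compatible* if the relation is preserved under a common positive rescaling. Location-scale equivariant functionals have both properties.

**Theorem 3.**

*(a) For every $S\subset\mathbb R$, the functional $F\mapsto(m_F(s))_{s\in S}$ is proxy-elicitable.*

*(b) If $T$ is proxy-elicitable and shift compatible, there is a set $S\subset\mathbb R$ such that $F\approx G$ if and only if $m_F=m_G$ on $S$.*

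*(c) If $T$ is also scale compatible, then $F\approx G$ holds either for all pairs, or exactly when the means agree, or exactly when $F=G$.*

Part (c) rules out quantiles, expectiles other than the mean, central prediction intervals, and the pair of value-at-risk and expected shortfall. The obstacle is not identification, because the proxies identify all of $F$. A user who wants a quantile can elicit the full distribution and read the quantile from it.

### 2.4 Testing Equal Predictive Accuracy

Propriety ensures that the correct forecast wins. Comparing two incorrect forecasts calls for the robustness notions of HD, which we adapt to two proxies.

**Definition 2.** $L$ is *ordering robust* if $\mathrm E[d(U,V,G_1,G_2)]$ and $\mathrm E[d(Y,Y,G_1,G_2)]$ have the same sign for all $G_1,G_2\in\mathcal P_c$ and all bounded measurement systems. It is *exactly robust* if the two expectations are always equal.

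**Proposition 1.** *A continuous proxy-proper loss on $\mathcal P_c$ is ordering robust if and only if it can be written as (4) with $\mu=\delta_s$ for some $s$. It is exactly robust if and only if one can take $s=0$.*

The two notions coincide in HD, but they separate once a second proxy is available. No single continuous loss is both strictly proxy-proper and ordering robust. We therefore keep the tilting parameters separate when testing.

Fix $s_1,\dots,s_J$ and two $\mathcal F_{t-1}$-measurable forecasts $G_{1t},G_{2t}$ whose tilted means exist at these points. Let $d_t(u,v)\in\mathbb R^J$ collect their loss differences under the losses
$$L_s(u,v,G)=e^{sv}\big(m_G(s)^2-2u\,m_G(s)\big),\qquad s=s_1,\dots,s_J.$$
The null hypothesis involves only the latent target:
$$H_0:\quad \mathrm E_{t-1}[d_t(Y_t,Y_t)]=0\quad\text{a.s. for all }t.$$

Following Giacomini and White (2006), take an $\mathcal F_{t-1}$-measurable $h_{t-1}\in\mathbb R^q$. Put $Z_{n,t}=h_{t-1}\otimes d_t(U_t,V_t)$, let $\bar Z_n$ be the sample mean, and define $T_n=n\bar Z_n'\widehat\Omega_n^{-1}\bar Z_n$. We impose two standard conditions.

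- **D1:** For some $r>2$, the array $Z_{n,t}$ is $\alpha$-mixing of size $-r/(r-2)$, uniformly in $n$, and $\sup_{n,t}\mathrm E\|Z_{n,t}\|^r<\infty$.
- **D2:** $\operatorname{Var}(\sqrt n\,\bar Z_n)\to\Omega$ with $\Omega$ positive definite, and $\widehat\Omega_n\to\Omega$ in probability.

**Proposition 2.** *Let M1–M2 hold conditionally on $\mathcal F_{t-1}$, with $\mathrm E_{t-1}[(1+|U_t|)e^{s_jV_t}]<\infty$ for each $j$. Let $D_t$ be the diagonal matrix with entries $\mathrm E_{t-1}[e^{s_j\eta_t}]$. Then*
$$\mathrm E_{t-1}[d_t(U_t,V_t)]=D_t\,\mathrm E_{t-1}[d_t(Y_t,Y_t)]. \tag{7}$$
*Assume also D1–D2. Under $H_0$, $T_n\to\chi^2_{qJ}$ in distribution. If instead $\mathrm E[h_{t-1}\otimes d_t(Y_t,Y_t)]=\delta/\sqrt n$ for all $t$ and $D_t=D$ is constant, the limit is noncentral $\chi^2_{qJ}$ with noncentrality $\delta'(I_q\otimes D)\Omega^{-1}(I_q\otimes D)\delta$.*

The size of the test is thus unaffected by unknown time variation in the errors. The local power statement is the counterpart of Theorem 2 of HD. Since $D_t$ is diagonal and positive, (7) also shows that componentwise conditional dominance holds for the proxies exactly when it holds for the target.

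## 3 A Gaussian Illustration

Let $Y\sim N(0,\sigma^2)$, $U-Y\sim N(0,\sigma_\varepsilon^2)$ and $\eta\sim N(b,\sigma_\eta^2)$ be independent. Compare $G_1=N(0,\sigma^2+\Delta)$, where $\Delta\ne0$, with the correct forecast $G_2=N(0,\sigma^2)$. When $\Delta=\sigma_\varepsilon^2$, every strictly proper rule evaluated at $U$ prefers the wrong forecast $G_1$.

The tilted means are $(\sigma^2+\Delta)s$ and $\sigma^2s$. For $s\neq0$, the loss difference under $L_s$ is therefore $d=e^{sV}\Delta s\{\Delta s+2(\sigma^2s-U)\}$. Under the tilt $e^{\lambda V}$, the proxy $U$ is $N(\lambda\sigma^2,\sigma^2+\sigma_\varepsilon^2)$. Taking $\lambda=s$ and $\lambda=2s$ gives
$$\mathrm E[d]=\Delta^2s^2\,\mathrm E[e^{sV}]>0,\qquad \frac{(\mathrm E[d])^2}{\mathrm E[d^2]}=\frac{\Delta^2s^2\,e^{-s^2(\sigma^2+\sigma_\eta^2)}}{s^2(\Delta-2\sigma^2)^2+4(\sigma^2+\sigma_\varepsilon^2)}.$$

The correct forecast wins at every noise level. The second ratio governs the power of the test. It does not depend on the bias $b$, and it decreases in both error variances. It vanishes as $s\to0$ and as $|s|\to\infty$, which suggests tilting parameters of the order of the reciprocal standard deviation of $V$.

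## 4 Conclusion

With one unbiased proxy, only the mean of a latent target can be elicited. With a second proxy satisfying M1–M2, the entire distribution can be elicited without knowing either error distribution. For univariate targets, the losses that achieve this are mixtures of Bregman losses for tilted means.

The converse results have limits. They concern losses that are finite for finitely supported forecasts, and they use the full class M1–M2. Smaller error classes admit further losses. For instance, if $V$ is also unbiased, then $UV$ is unbiased for $Y^2$, and the pair of mean and variance becomes elicitable. Characterizations for such classes and for multivariate targets remain open, and we have not studied the finite-sample behavior of the tests.

## References

Berg C, Christensen JPR, Ressel P. 1984. *Harmonic Analysis on Semigroups*. Springer.

Bessac J, Naveau P. 2021. Forecast score distributions with imperfect observations. *Advances in Statistical Climatology, Meteorology and Oceanography* 7: 53–71.

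Delaigle A, Hall P, Meister A. 2008. On deconvolution with repeated measurements. *Annals of Statistics* 36: 665–685.

Ehm W, Gneiting T, Jordan A, Krüger F. 2016. Of quantiles and expectiles: consistent scoring functions, Choquet representations and forecast rankings. *Journal of the Royal Statistical Society B* 78: 505–562.

Farahi A, Vashistha R. 2026. Don't match the noise: distribution matching under unknown measurement error with an audit sample. arXiv:2611.14749.

Ferro CAT. 2017. Measuring forecast performance in the presence of observation error. *Quarterly Journal of the Royal Meteorological Society* 143: 2665–2676.

Giacomini R, White H. 2006. Tests of conditional predictive ability. *Econometrica* 74: 1545–1578.

Gneiting T. 2011. Making and evaluating point forecasts. *Journal of the American Statistical Association* 106: 746–762.

Gneiting T, Raftery AE. 2007. Strictly proper scoring rules, prediction, and estimation. *Journal of the American Statistical Association* 102: 359–378.

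Heilmann WR. 1989. Decision theoretic foundations of credibility theory. *Insurance: Mathematics and Economics* 8: 77–95.

Hoga Y, Dimitriadis T. 2021. On testing equal conditional predictive ability under measurement error. arXiv:2106.11104.

Kato K, Sasaki Y, Ura T. 2018. Inference based on Kotlarski's identity. arXiv:1808.09375.

Kleen O. 2024. Scaling and measurement error sensitivity of scoring rules for distribution forecasts. *Journal of Applied Econometrics* 39: 833–849.

Kotlarski I. 1967. On characterizing the gamma and the normal distribution. *Pacific Journal of Mathematics* 20: 69–76.

Laurent S, Rombouts JVK, Violante F. 2013. On loss functions and ranking forecasting performances of multivariate volatility models. *Journal of Econometrics* 173: 1–10.

Li J, Patton AJ. 2018. Asymptotic inference about predictive accuracy using high frequency data. *Journal of Econometrics* 203: 223–240.

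Li T, Vuong Q. 1998. Nonparametric estimation of the measurement error model using multiple indicators. *Journal of Multivariate Analysis* 65: 139–165.

Liu Y, Wang J, Chen Y. 2018. Surrogate scoring rules. arXiv:1802.09158.

Patton AJ. 2011. Volatility forecast comparison using imperfect volatility proxies. *Journal of Econometrics* 160: 246–256.

Saetra Ø, Hersbach H, Bidlot JR, Richardson DS. 2004. Effects of observation errors on the statistics for ensemble spread and reliability. *Monthly Weather Review* 132: 1487–1501.

Savage LJ. 1971. Elicitation of personal probabilities and expectations. *Journal of the American Statistical Association* 66: 783–801.

Schennach SM. 2004. Estimation of nonlinear models with measurement error. *Econometrica* 72: 33–75.

Schervish MJ. 1989. A general method for comparing probability assessors. *Annals of Statistics* 17: 1856–1879.

Székely GJ, Rizzo ML. 2013. Energy statistics: a class of statistics based on distances. *Journal of Statistical Planning and Inference* 143: 1249–1272.

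White H. 2001. *Asymptotic Theory for Econometricians*, revised edition. Academic Press.

Widder DV. 1934. Necessary and sufficient conditions for the representation of a function by a doubly infinite Laplace integral. *Bulletin of the American Mathematical Society* 40: 321–326.

## Appendix A: Heavy-Tailed Errors

Adding a single heavy-tailed error distribution to the model destroys strict propriety.

**Proposition 3.** *Let $Q$ be a distribution on $\mathbb R$ with $M_Q(s)=\infty$ for all $s\ne0$, such as a Student distribution. Let $L$ be proxy-proper on $\mathcal P_f$. Suppose its loss differences are integrable whenever $U=Y$ is constant and $\eta\sim Q$. Then $L$ is not strictly proxy-proper.*

Strict propriety can be recovered by restricting the shape of the errors. For symmetric errors, the half-difference of the proxies has the same distribution as the error in their average. The use of such differences is familiar from deconvolution (Delaigle, Hall and Meister, 2008). Here it gives a version of the energy score, and for $k=1$ of the CRPS. Hats denote characteristic functions.

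**Proposition 4.** *Let $U=Y+\varepsilon$ and $V=Y+\eta$, where $Y\sim F$, $\varepsilon$ and $\eta$ are independent integrable vectors in $\mathbb R^k$. Suppose both errors are symmetric about zero and $\hat\varepsilon\,\hat\eta>0$ on a dense set. For $G$ with a finite mean and independent $X,X'\sim G$, set*
$$L(u,v,G)=\mathrm E\Big\|X-\frac{u+v}2\Big\|-\frac12\,\mathrm E\Big\|X-X'-\frac{u-v}2\Big\|.$$
*Then, for a constant $C_k>0$,*
$$\mathrm E[d(U,V,G,F)]=\frac{C_k}2\int\frac{|\hat G(\omega)-\hat F(\omega)|^2}{\|\omega\|^{k+1}}\,\hat\varepsilon(\omega/2)\,\hat\eta(\omega/2)\,\mathrm d\omega,$$
*which is positive unless $G=F$.*

This covers all integrable Gaussian scale mixtures, including Laplace and Student errors. The two errors may come from different families and have different unknown scales.

## Appendix B: Proofs

### B.1 Proofs of Theorems 1 and 2(a)

**Proof of Theorem 1.** By M1 and M2,
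$$\mathrm E[e^{\langle s,V\rangle}]=M_\eta(s)M_F(s),\qquad \mathrm E[Ue^{\langle s,V\rangle}]=\mathrm E[Ye^{\langle s,V\rangle}]=M_\eta(s)M_F(s)\,m_F(s) \tag{B.1}$$
whenever the left-hand sides exist. The functions $m_F$ and $m_G$ are continuous on $K$, so Fubini's theorem gives (2).

If (2) vanishes, then $m_G=m_F$ on $K$, so $M_G=CM_F$ on $K$ for a constant $C$. A finite measure is determined by its Laplace transform on an open set. Hence $G=CF$, and $C=1$. ∎

**Proof of Theorem 2(a).** Convexity gives, for each $n\in\mathbb N$, a constant $C(n)$ such that
$$\sup_{|c|\le n}\big(|\phi_s(c)|+|\phi_s'(c)|\big)\le C(n)\sum_{j=-n-1}^{n+1}|\phi_s(j)|. \tag{B.2}$$
Since $m_G(s)$ lies in the convex hull of the support of $G$, this bound justifies every use of Fubini's theorem and dominated convergence for (3) below. By (B.1),
$$\mathrm E[L^{\mu,\phi}(U,V,G)]=-\int M_\eta M_F\big\{\phi_s(m_G)+\phi_s'(m_G)(m_F-m_G)\big\}\,\mathrm d\mu. \tag{B.3}$$
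By convexity, $G=F$ is a minimizer. Under the strictness conditions, any minimizer has $m_G=m_F$ on the support of $\mu$. Both functions are real analytic, so they agree everywhere and $G=F$. ∎

### B.2 Proof of Theorem 2(b) and (c)

We use two classical facts.

**Fact 1** (Bernstein–Widder theorem; Widder, 1934). Let $\kappa:\mathbb R\to\mathbb R$ be Borel, with $\sum_{i,j}c_ic_j\kappa(b_i+b_j)\ge0$ for all finite real families $(b_i),(c_i)$. Then $\kappa(b)=\int e^{sb}\sigma(\mathrm ds)$ for a unique positive measure $\sigma$. The usual continuity assumption holds automatically, because $\kappa$ is measurable and midpoint convex.

**Fact 2** (Radon bimeasure theorem; Berg, Christensen and Ressel, 1984, Section 2.1). Let $I_1,I_2$ be open intervals. A bilinear form on $C_c(I_1)\times C_c(I_2)$ that is nonnegative on pairs of nonnegative functions is given by integration against a positive Radon measure on $I_1\times I_2$. By positivity, it suffices that the form is given on smooth test functions.

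Throughout this subsection, $L$ is proxy-proper on $\mathcal P_f$.

**Lemma 1.** *Every loss difference is affine in $u$.*

**Proof.** Let $G_\theta=(1-\theta)G_0+\theta G_1$. Fix $v\in\mathbb R$, an atom $y$ of $G_0$, and a finitely valued mean-zero $\varepsilon$ independent of $Y$. Consider two systems with $V=Y+v-y$. In the first, $U=Y$. In the second, $U=Y+\varepsilon\mathbf 1\{Y=y\}$. In either system, the expectation $\mathrm E_\theta$ under $Y\sim G_\theta$ is affine in $\theta$.

Put $\theta_i=i/(2n)$, $d_i=d(\cdot,\cdot,G_{\theta_{i+1}},G_{\theta_i})$ and $d_*=\sum_{i=0}^{n-1}d_i=d(\cdot,\cdot,G_{1/2},G_0)$. Propriety gives $\mathrm E_{\theta_i}d_i\ge0\ge\mathrm E_{\theta_{i+1}}d_i$. Hence, in either system,
$$\sum_i|\mathrm E_{\theta_i}d_i|\le\sum_i(\mathrm E_{\theta_i}-\mathrm E_{\theta_{i+1}})d_i=\frac{(\mathrm E_0-\mathrm E_1)d_*}{2n}.$$
The values of $\mathrm E_{\theta_i}d_i$ in the two systems differ by $G_{\theta_i}(\{y\})\,[\mathrm E\,d_i(y+\varepsilon,v)-d_i(y,v)]$, and $G_{\theta_i}(\{y\})\ge G_0(\{y\})/2$. Summing over $i$ and letting $n\to\infty$ yields $\mathrm E\,d_*(y+\varepsilon,v)=d_*(y,v)$.

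Taking two-point $\varepsilon$ shows that all left and right difference quotients of $d_*(\cdot,v)$ at $y$ agree. So $d_*$ is affine in $u$. The same argument applies to $G_{1/2}$ and $G_1$. ∎

After subtracting $L(\cdot,\cdot,\delta_0)$, we may write $L(u,v,G)=A_G(v)-uB_G(v)$ with Borel functions $A_G$ and $B_G$.

**Lemma 2.** *For fixed $v$ and finite $E\subset\mathbb R$, the numbers $A_G(v)$ and $B_G(v)$ are bounded over all $G$ supported in $E$.*

**Proof.** Propriety at $\delta_u$ gives $L(u,v,G)\ge L(u,v,\delta_u)$ for all $u,v,G$. Choose $y\in E$ with $G(\{y\})\ge1/|E|$. Comparing $G$ with the forecast $\delta_0$ gives
$$\sum_{z\in E}G(\{z\})\,L(z,z+v-y,G)\le0.$$
Together with the lower bounds, this bounds $L(y,v,G)$ from above. The affine function $L(\cdot,v,G)$ is also bounded below at $y-1$, $y$ and $y+1$, so its coefficients are bounded. ∎

*Notation.* Let $e_y(s)=e^{sy}$, and let $\mathcal R$ be the algebra of finite real linear combinations of the $e_y$. We call $y$ a frequency. Let $\mathcal R_+$ contain the nonzero elements with nonnegative coefficients. For finite $E$, let $O_E$ be the open orthant of elements $\sum_{y\in E}g_ye_y$ with all $g_y>0$.

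Each $g\in\mathcal R_+$ is a positive multiple of $M_G$ for a unique $G\in\mathcal P_f$. Define a linear functional $\ell_g$ on $\mathcal R^2$ by
$$\ell_g(e_v,0)=A_G(v),\qquad \ell_g(0,e_v)=-B_G(v).$$
For $x\in\mathcal R$, write $Jx=(x,x')$, where the prime is the derivative in $s$. Then $\ell_g(e_bJe_y)=L(y,y+b,G)$. For $\nu\in\mathcal R$ and $g\in\mathcal R_+$, put
$$R_\nu(g)=\ell_g(\nu Jg).$$
This is linear in $\nu$ and positively homogeneous of degree one in $g$.

Propriety for the systems $(Y,Y,Y+b)$ says that $R_{e_b}(f)=\min_g\ell_g(e_bJf)$. Thus $R_{e_b}$ is concave on $\mathcal R_+$, with supergradient $x\mapsto\ell_g(e_bJx)$ at $g$. By Lemma 2 and linearity in $\nu$, every $R_\nu$ is Lipschitz on $\overline{O_E}\setminus\{0\}$. For $x$ with frequencies in $E$, its directional derivative is
$$\partial_xR_\nu(g)=\ell_g(\nu Jx)\qquad\text{for almost every }g\in O_E. \tag{B.4}$$

**Lemma 3.** *If $\nu\in\mathcal R$ satisfies $\nu(s)\ge0$ for all $s$, then $R_\nu$ is concave on $\mathcal R_+$.*

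**Proof.** Fix $f_0,f_1\in\mathcal R_+$, and put $f=f_\theta=(1-\theta)f_0+\theta f_1$ and $r=f_1-f_0$. The Wronskian $W=r'f-rf'$ does not depend on $\theta$.

Let $\mathcal R[\theta]$ denote the polynomials in $\theta$ with coefficients in $\mathcal R$. For $P=\sum_j\theta^jP_j\in\mathcal R[\theta]$ and $\zeta\in C_c^\infty(0,1)$, define
$$\Lambda_\zeta[P]=-\sum_j\int_0^1\frac{\mathrm d^2}{\mathrm d\theta^2}\big(\theta^j\zeta(\theta)\big)\,R_{P_j}(f_\theta)\,\mathrm d\theta.$$
This is bilinear in $(\zeta,P)$, and $\Lambda_\zeta[cP]=\Lambda_{c\zeta}[P]$ for every real polynomial $c(\theta)$. Since $\theta\mapsto R_\nu(f_\theta)$ is continuous on $[0,1]$, it suffices to show that $\Lambda_\zeta[\nu]\ge0$ for all $\zeta\ge0$.

*Step 1: An algebraic identity.* Call $q\in\mathcal R[\theta]$ *admissible* if $qW$ has only positive frequencies. This holds whenever all frequencies of $q$ are large enough. For admissible $q$, there is $\rho\in\mathcal R[\theta]$ with $\rho'=qW$. For $p_0\in\{0,1\}$, set
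$$p=p_0+f^2q,\qquad x=p_0r+f\rho,\qquad w=fqr-\rho.$$
Then
$$p\,Jr=Jx+w\,Jf. \tag{B.5}$$
Indeed, $x+wf=p_0r+f^2qr=pr$, and $x'+wf'=p_0r'+fqW+ff'qr=pr'$.

*Step 2: Positivity on squares.* We claim that
$$\Lambda_\zeta[e_bp^2]\ge0\qquad\text{for all }b\in\mathbb R,\ \zeta\ge0. \tag{B.6}$$

Let the finite set $E$ contain all frequencies of $f_0$, $f_1$ and $x$, and let $n=|E|$. The segment $f_\theta$ may lie on the boundary of $O_E$, so we smooth from the interior and average over many scales. Take a smooth probability density $\pi$ with compact support in $O_E$, and put
$$\pi_N(z)=\frac1N\int_N^{2N}e^{n\tau}\pi(e^\tau z)\,\mathrm d\tau,\qquad R^N_\kappa(g)=\int R_\kappa(g+z)\,\pi_N(z)\,\mathrm dz\quad(\kappa\in\mathcal R).$$
Each $R^N_\kappa$ is smooth on a neighborhood of $\overline{O_E}$ and converges uniformly to $R_\kappa$ on the segment. Also, $n\pi_N+z\cdot\nabla\pi_N=N^{-1}\big[e^{n\tau}\pi(e^\tau z)\big]_{\tau=N}^{\tau=2N}$, so
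$$\int|n\pi_N(z)+z\cdot\nabla\pi_N(z)|\,\mathrm dz\le2/N. \tag{B.7}$$

Fix $\theta$, so that $f,p,x,w$ are fixed elements of $\mathcal R$. Multiply (B.5) by any $\kappa\in\mathcal R$, apply $\ell_g$, use (B.4), and smooth. This gives the constant-coefficient identity
$$\partial_rR^N_{\kappa p}=\partial_xR^N_\kappa+\partial_fR^N_{\kappa w}.$$
Applying it with $\kappa=e_bp$ and then with $\kappa=e_b$ yields
$$\partial_r^2R^N_{e_bp^2}=\partial_x^2R^N_{e_b}+\partial_f\big(\partial_xR^N_{e_bw}+\partial_rR^N_{e_bpw}\big).$$

Evaluate this at $g=f$. The first term on the right is nonpositive because $R_{e_b}$ is concave. For the second term, let $\chi=\partial_xR_{e_bw}+\partial_rR_{e_bpw}$. This function is homogeneous of degree zero. It is bounded by a constant $C$, uniformly in $\theta\in[0,1]$, because $p,x,w$ are polynomials in $\theta$. The second term equals
$$\frac{\mathrm d}{\mathrm d\lambda}\bigg|_{\lambda=1}\int\chi(\lambda f+z)\,\pi_N(z)\,\mathrm dz=\frac{\mathrm d}{\mathrm d\lambda}\bigg|_{\lambda=1}\int\chi(f+z)\,\lambda^n\pi_N(\lambda z)\,\mathrm dz,$$
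which is at most $2C/N$ by (B.7).

Writing $e_bp^2=\sum_j\theta^jP_j$, we have shown that
$$\sum_j\theta^j\frac{\mathrm d^2}{\mathrm d\theta^2}R^N_{P_j}(f_\theta)\le\frac{2C}N\qquad\text{for all }\theta\in(0,1).$$
Multiply by $\zeta$, integrate by parts and let $N\to\infty$. This proves (B.6).

*Step 3: A representing measure.* Given $q_0\in\mathcal R$, apply (B.6) with $p_0=0$, $q=e_yq_0$ and $b=-2y$, where $y$ is large. This gives $\Lambda_\zeta[f^4q_0^2]\ge0$.

The map $b\mapsto\Lambda_\zeta[f^4e_b]$ is Borel, since $R_{e_b}(f_\theta)$ is Borel in $b$ and continuous in $\theta$. By Fact 1, it is the Laplace transform of a positive measure for each $\zeta\ge0$. By uniqueness, this measure is additive and positively homogeneous in $\zeta$. Fact 2 therefore gives a positive measure on $(0,1)\times\mathbb R$. Dividing it by $f_\theta(s)^4$, we obtain a positive measure $\Gamma$ with
$$\Lambda_\zeta[f^4P]=\int\zeta f^4P\,\mathrm d\Gamma\qquad\text{for all }P\in\mathcal R[\theta]. \tag{B.8}$$
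Since $1/f_\theta(s)$ grows at most exponentially in $|s|$, uniformly in $\theta$, all integrals $\int\zeta e_b\,\mathrm d\Gamma$ are finite.

*Step 4: Removing the factor $f^4$.* Put $\Theta_b(\zeta)=\Lambda_\zeta[e_b]-\int\zeta e_b\,\mathrm d\Gamma$ for $\zeta\ge0$. Choose $y_0$ so that $q=-f^2Q$ is admissible whenever all frequencies of $Q\in\mathcal R[\theta]$ are at least $y_0$. With $p_0=1$ we have $p=1-f^4Q$, and $p^2-1$ is a multiple of $f^4$. By (B.6) and (B.8),
$$\Theta_b(\zeta)\ge-\int(1-f^4Q)^2\,\mathrm d\sigma,\qquad\text{where }\sigma=\zeta e_b\Gamma.$$

The functions $f^4Q$ are dense in $L^2(\sigma)$. To see this, let $\xi$ be orthogonal to all of them. For each $j\ge0$, the function $y\mapsto\int\xi f^4\theta^je^{sy}\,\mathrm d\sigma$ is entire and vanishes for real $y\ge y_0$. It therefore vanishes on $\mathbb C$. Polynomial approximation in $\theta$ and uniqueness of Fourier transforms in $s$ give $\xi f^4\sigma=0$, so $\xi=0$. It follows that $\Theta_b(\zeta)\ge0$.

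Finally, write $f^4=\sum_yc_y(\theta)e_y$, where each $c_y$ is a polynomial that is positive on $(0,1)$. By (B.8),
$$\sum_y\Theta_{b+y}(c_y\zeta)=0.$$
Every term is nonnegative, so every term vanishes. As $b$ and $\zeta\ge0$ are arbitrary, $\Theta\equiv0$. Hence $\Lambda_\zeta[\nu]=\int\zeta\nu\,\mathrm d\Gamma\ge0$. ∎

**Proof of Theorem 2(b).** Let $\mathcal M$ be the space of signed measures on $\mathbb R$ whose total variation integrates every $e_b$. Its elements are determined by their Laplace transforms.

*Step 1: Losses are Laplace transforms.* Call $G\in\mathcal P_f$ *regular* if its support $E$ contains $\{0,1\}$ and each $R_{e_n}$, $n\in\mathbb Z$, is differentiable on $O_E$ at $g=M_G$. By concavity and homogeneity, regular distributions are dense in the simplex on any finite $E\supset\{0,1\}$.

For $|b|\le n$, we have
$$R_{e_n}+R_{e_{-n}}=R_{e_b}+R_{e_n+e_{-n}-e_b}.$$
Both terms on the right are concave by Lemma 3. Their sum is differentiable at a regular $g$, so each of them is. Thus every $R_\nu$ is differentiable at $g$, with derivative $x\mapsto\ell_g(\nu Jx)$.

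Let $G$ be regular, let $F$ be supported in $E$, and write $f=M_F$. Lemma 3 now gives
$$\ell_g(\nu Jf)-R_\nu(f)\ge0\qquad\text{whenever }\nu\ge0\text{ pointwise}.$$
This applies in particular to squares. By Fact 1, there is a positive $\gamma_{G,F}\in\mathcal M$ with
$$\ell_g(\nu Jf)-R_\nu(f)=\int\nu f\,\mathrm d\gamma_{G,F}\qquad\text{for all }\nu\in\mathcal R. \tag{B.9}$$

Fix a regular $G_*$, and renormalize by subtracting $a=L(\cdot,\cdot,G_*)$ from the original loss. This changes each $R_\nu$ by a linear function, so all preceding conclusions remain valid. Apply (B.9) to $G$ and $G_*$, with $F=\delta_0$ and $F=\delta_1$, and take differences. For every regular $G$, this gives $\alpha_G,\beta_G\in\mathcal M$ with
$$A_G(v)=\int e^{sv}\alpha_G(\mathrm ds),\qquad B_G(v)=\int e^{sv}\beta_G(\mathrm ds).$$
For any $F\in\mathcal P_f$, choose a regular $G$ whose support contains that of $F$. Then (B.9) becomes
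$$R_\nu(f)=\int\nu f\,\mathrm d\psi_F,\qquad\text{where }\psi_F=\alpha_G-m_F\beta_G-\gamma_{G,F}. \tag{B.10}$$
By uniqueness of Laplace transforms, $\psi_F$ does not depend on $G$.

*Step 2: A three-point inequality.* Let $F,F_0,F_1\in\mathcal P_f$. Suppose that $m_F=\lambda m_{F_0}+(1-\lambda)m_{F_1}$ on a Borel set $I$, for a Borel function $\lambda:I\to[0,1]$. We claim that
$$\psi_F\ge\lambda\psi_{F_0}+(1-\lambda)\psi_{F_1}\qquad\text{as measures on }I. \tag{B.11}$$

Take regular $G_n\to F$, all with the same support, which contains the supports of $F$, $F_0$ and $F_1$. By (B.10), on $I$,
$$\psi_F+\gamma_{G_n,F}=\alpha_{G_n}-m_F\beta_{G_n}\ge\lambda\psi_{F_0}+(1-\lambda)\psi_{F_1}.$$
With $g_n=M_{G_n}$, Lemma 2 and the continuity of $R_{e_0}$ give
$$\int f\,\mathrm d\gamma_{G_n,F}=R_{e_0}(g_n)-R_{e_0}(f)+\ell_{g_n}\big(J(f-g_n)\big)\to0.$$
So the mass of $\gamma_{G_n,F}$ on each bounded set tends to zero, and (B.11) follows.

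*Step 3: The generator.* Choose a finite measure $\mu$ that dominates $\psi_{\delta_c}$ for all rational $c$. Note that $m_{\delta_c}\equiv c$.

The measure $\mu$ dominates every $\psi_F$. Indeed, choose rationals with $c_0<m_F(s)<c_1<c_2$ for all $s$, and restrict attention to a $\mu$-null set. Inequality (B.11) with $F$ between $\delta_{c_0}$ and $\delta_{c_1}$ gives $\psi_F\ge0$ there. With $\delta_{c_1}$ between $F$ and $\delta_{c_2}$, it gives $\psi_F\le0$.

Write $\psi_F=-\Phi_F\,\mu$, and set $\phi_s(c)=\Phi_{\delta_c}(s)$ for rational $c$. By (B.11), $\phi_s$ is convex on $\mathbb Q$ for $\mu$-almost every $s$. Extend it continuously to $\mathbb R$, and set it to zero for the exceptional $s$. By (B.2), $(\mu,\phi)$ is a generator.

Fix $F$. For almost every $s$, the density version of (B.11) holds simultaneously for all triples formed from $F$ and two rational point masses. Letting rationals $c_0<m_F(s)<c_1$ approach $m_F(s)$ gives $\Phi_F(s)\le\phi_s(m_F(s))$. Taking $m_F(s)<c_1<c_2$ and letting $c_1\downarrow m_F(s)$ gives the reverse inequality. Hence $\Phi_F(s)=\phi_s(m_F(s))$ almost everywhere, and (B.10) proves (5).

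*Step 4: The loss.* Let $G\in\mathcal P_c$ be kink-free. Differentiation under the integral, justified by (B.2), gives
$$\lim_{\theta\downarrow0}\frac{\varrho_b\big((1-\theta)G+\theta\delta_y\big)-(1-\theta)\varrho_b(G)}{\theta}=L^{\mu,\phi}(y,y+b,G). \tag{B.12}$$
If $G\in\mathcal P_f$, then (5) and propriety show that the quotient is at most $L(y,y+b,G)$. Hence $\Xi=L(\cdot,\cdot,G)-L^{\mu,\phi}(\cdot,\cdot,G)$ is nonnegative everywhere.

By (5) and (B.3), $\int\Xi(y,y+b)\,G(\mathrm dy)=0$ for all $b$. So $\Xi(y,v)=0$ for every atom $y$ of $G$ and every $v$. The function $\Xi(\cdot,v)$ is affine, nonnegative and has a zero, so it vanishes. This proves (4). ∎

**Proof of Theorem 2(c).** Sufficiency follows from part (a). For necessity, apply part (b) and subtract the continuous function $a=L(\cdot,\cdot,G_*)$.

Every $F\in\mathcal P_c$ is the weak limit of kink-free $F_n\in\mathcal P_f$ with uniformly bounded supports. Then $M_{F_n}\to M_F$ and $m_{F_n}\to m_F$ pointwise. Let $Y\sim F$, and let $\varepsilon$ be independent of $Y$, bounded and of mean zero. Propriety, continuity and (B.3) give, for all $G\in\mathcal P_c$,
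$$\int L(y,y+b,G)\,F(\mathrm dy)\ge\lim_n\varrho_b(F_n)=\varrho_b(F), \tag{B.13}$$
$$\mathrm E[L(Y+\varepsilon,Y+b,F)]\le\lim_n\mathrm E[L^{\mu,\phi}(Y+\varepsilon,Y+b,F_n)]=\varrho_b(F). \tag{B.14}$$

Let $G\in\mathcal P_c$ be kink-free, and define $\Xi$ as before. Use (B.13) with $F=(1-\theta)G+\theta\delta_y$, and (B.14) with $F=G$ and $\varepsilon=0$. Then (B.12) again gives $\Xi\ge0$. Next, (B.14) with $F=G$ and $\varepsilon=\pm z$ gives $\int\Xi(y+z,y+b)\,G(\mathrm dy)=0$ for all $z$ and $b$. Since $\Xi$ is continuous, it vanishes identically.

For arbitrary $G\in\mathcal P_c$, take $y$ above its support and let $G_\theta=(1-\theta)G+\theta\delta_y$. Each $m_{G_\theta}(s)$ is strictly increasing in $\theta$, so $G_\theta$ is kink-free for almost every $\theta$. Let $\theta\downarrow0$ along such values. Continuity of $L$ and right-continuity of $\phi_s'$ give (4) at $G$. ∎

### B.3 Remaining Proofs

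**Proof of Theorem 3.** (a) Let $(s_j)$ be a finite or countable dense subset of $S$. Let $\mathsf A$ consist of the restrictions to $S$ of the functions $m_G$, $G\in\mathcal P_f$. These are bounded and continuous. By (B.1), the loss
$$\sum_j2^{-j}e^{-s_j^2}\,e^{s_jv}\big(x(s_j)^2-2u\,x(s_j)\big)$$
has an expectation that is uniquely minimized at $x=m_F|_S$.

(b) Choose $x_G\in T(G)$ for each $G$. Then $L(u,v,x_G)$ is proxy-proper, so Theorem 2(b) applies. By (5), the minimal expected loss for $U=V=Y\sim F$ is $\varrho_0(F)$ plus a linear function of $F$.

Two distributions have a common minimizer if and only if the minimal expected loss at their equal mixture is the average of their minimal expected losses. Indeed, a common minimizer is optimal for the mixture. Conversely, under equality, any minimizer for the mixture must be optimal for both. Hence $F\approx G$ if and only if
$$\int\Big[M_F\,\phi_s(m_F)+M_G\,\phi_s(m_G)-(M_F+M_G)\,\phi_s\Big(\frac{M_Fm_F+M_Gm_G}{M_F+M_G}\Big)\Big]\,\mathrm d\mu=0.$$
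The integrand is nonnegative. It vanishes exactly when $\phi_s$ is affine between $m_F(s)$ and $m_G(s)$. Thus $F\approx G$ if and only if the open region strictly between the graphs of $m_F$ and $m_G$ is $H$-null, that is, disjoint from the support of $H$.

Let $S$ be the projection of that support onto the $s$-axis. If $m_F=m_G$ on $S$, then $F\approx G$. Conversely, suppose $m_F(s)\ne m_G(s)$ for some $(s,c)$ in the support. A common shift of $F$ and $G$ places $c$ strictly between the two tilted means. The shifted distributions are then not related, so $F\not\approx G$ by shift compatibility.

(c) The cases $S=\emptyset$ and $S=\{0\}$ give the first two alternatives. Otherwise $S$ contains some $s\ne0$. Rescaling $F$ by $\lambda>0$ changes $m_F(s)$ to $\lambda m_F(\lambda s)$. So $F\approx G$ implies $m_F=m_G$ on a half-line, and hence $F=G$. ∎

**Proof of Proposition 1.** If $\mu=\delta_s$, then (B.1) gives $\mathrm E[d(U,V,G_1,G_2)]=M_\eta(s)\,\mathrm E[d(Y,Y,G_1,G_2)]$. The loss is therefore ordering robust. It is exactly robust if and only if $s=0$ or all loss differences vanish.

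Conversely, let $L$ be ordering robust. By Theorem 2(c), it has the form (4). Fix $c_0<c_1$ with $H(\mathbb R\times(c_0,c_1])>0$, and write the difference (6) as $A(v)-uB(v)$. Here $B>0$ is the Laplace transform of $H(\cdot\times(c_0,c_1])$.

Systems with constant $Y$ and $\eta$ show that the sign of $A(v)-yB(v)$ does not depend on $v$. Hence $A=c_*B$ for a constant $c_*$. For $y_0<c_*<y_1$, choose $Y$ on $\{y_0,y_1\}$ with $\mathrm E[(c_*-Y)B(Y)]=0$. Ordering robustness gives $\mathrm E[(c_*-Y)B(Y+b)]=0$ for every $b$, so
$$\frac{B(y_0+b)}{B(y_0)}=\frac{B(y_1+b)}{B(y_1)}.$$
By continuity, $B(y+b)/B(y)$ does not depend on $y$. Thus $B$ is an exponential function, and $H(\cdot\times(c_0,c_1])$ is a point mass.

Letting $c_0\downarrow-\infty$ and $c_1\uparrow\infty$ shows that $H$ is carried by a single line $\{s_0\}\times\mathbb R$. For $\mu$-almost every $s\ne s_0$, the function $\phi_s$ is then affine. Its contribution to (3) does not depend on $G$ and can be absorbed into $a$. If $H=0$, this applies to all $s$. ∎

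**Proof of Proposition 2.** The conditional version of (B.1) gives (7). By iterated expectations, $\mathrm E[Z_{n,t}]=0$ under $H_0$, and $\mathrm E[Z_{n,t}]=(I_q\otimes D)\delta/\sqrt n$ under the local alternative. Under D1–D2, the central limit theorem for mixing arrays (White, 2001, Theorem 5.20) and the Cramér–Wold device give $\sqrt n(\bar Z_n-\mathrm E\bar Z_n)\to N(0,\Omega)$ in distribution. Slutsky's lemma gives both limits. ∎

**Proof of Proposition 3.** Apply Theorem 2(b). Choose $c_0<c_1$ such that $\delta_{c_0}$ and $\delta_{c_1}$ are kink-free, and let $U=Y=y<c_0$ and $\eta\sim Q$. By (6), Tonelli's theorem and the assumed integrability,
$$\int_{\mathbb R\times(c_0,c_1]}(c-y)\,e^{sy}M_Q(s)\,H(\mathrm ds,\mathrm dc)<\infty.$$
The integrand is infinite for $s\ne0$. Letting $c_0\downarrow-\infty$ and $c_1\uparrow\infty$ shows that $H$ is carried by $\{0\}\times\mathbb R$. So (3) depends on $G$ only through its mean.

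Take two distinct distributions in $\mathcal P_f$ with the same mean, and apply a common shift that makes both kink-free. They receive identical losses, so $L$ is not strictly proxy-proper. ∎

**Proof of Proposition 4.** Both $(\varepsilon+\eta)/2$ and $(\varepsilon-\eta)/2$ have the real characteristic function $\kappa(\omega)=\hat\varepsilon(\omega/2)\hat\eta(\omega/2)$. We use the standard identity (Székely and Rizzo, 2013)
$$\|z\|=C_k\int\frac{1-\cos\langle\omega,z\rangle}{\|\omega\|^{k+1}}\,\mathrm d\omega.$$
Applying Tonelli's theorem to each of the two terms of the loss gives
$$\mathrm E[L(U,V,G)]=C_k\int\frac{\big(1-\kappa\operatorname{Re}(\hat G\,\overline{\hat F})\big)-\tfrac12\big(1-\kappa|\hat G|^2\big)}{\|\omega\|^{k+1}}\,\mathrm d\omega.$$
Subtracting the same expression with $G=F$ gives the stated formula. The continuous function $\kappa$ is nonnegative everywhere and positive on a dense open set. Hence the integral vanishes only if $\hat G=\hat F$. ∎
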